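\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HL}{\mathcal{M}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Riesz transforms and adapted Hardy spaces]{A direct proof of the
Riesz transform characterization of Hardy spaces associated to second
order elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=-\operatorname{div}A\nabla$ be uniformly elliptic on $\RR^n$, with
$A$ complex and merely measurable. Hofmann, Mayboroda and McIntosh proved
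that the Hardy space $H^p_L$ is characterized by the Riesz transform
$\nabla L^{-1/2}$, down to one Sobolev exponent below the range in which
the heat semigroup is bounded in $L^p$. We give a short proof of their
theorem in its full range.

For $p<2$, each direction follows from one inequality between
distribution functions, which covers $p\leq1$ and $p>1$ together. No
atomic or molecular decomposition, tent space theory or interpolation of
function spaces is needed. The case $p>2$ follows by duality from the
known $L^p$ bounds for the Riesz transform.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{s1}

Consider on $\RR^n$, $n\geq1$, the operator
\[
Lf:=-\operatorname{div}(A\nabla f),
\]
defined through its sesquilinear form. Here $A$ is a measurable complex
$n\times n$ matrix function, and there are $0<\lambda\leq\Lambda<\infty$
such that
\[
\operatorname{Re}A\xi\cdot\bar\xi\geq\lambda|\xi|^2,\qquad
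|A\xi|\leq\Lambda|\xi|,\qquad \xi\in\CC^n.
\]

The solution of the Kato problem \cite{AHLMT} shows that the Riesz
transform $\nabla L^{-1/2}$ is bounded in $L^2$. Its $L^p$ theory is set
out in Auscher's memoir \cite{A2}: there are $1\leq p_-(L)<2$ and
$0<\eps(L)\leq\infty$ such that, for $1<p<\infty$,
\begin{equation}\label{eq:Lp}
\nabla L^{-1/2}\text{ is bounded in }L^p
\quad\iff\quad p_-(L)<p<2+\eps(L).
\end{equation}
For complex coefficients $p_-(L)$ can exceed $1$. Hofmann, Mayboroda and
McIntosh \cite{HMM} showed that the Riesz transform still obeys a
two-sided estimate at and below $p_-(L)$, once $L^p$ is replaced by a
Hardy space adapted to $L$. The purpose of this paper is to give a
simpler proof of that result.

\subsection{The spaces and the theorem}
Write $\Gamma(x):=\{(y,t)\in\RR^{n+1}_+:|x-y|<t\}$ and
\[
Sf(x):=\Big(\iint_{\Gamma(x)}|t^2Le^{-t^2L}f(y)|^2\,
\frac{dy\,dt}{t^{n+1}}\Big)^{1/2}.
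\]
We use the definitions of \cite{HM,HMM}. If $0<p\leq2$, then $H^p_L$ is
the completion of $\{f\in L^2:Sf\in L^p\}$ for the quasi-norm $\|Sf\|_p$.
If $2<p<\infty$, then $H^p_L:=(H^{p'}_{L^*})^*$, with the duality induced
by the $L^2$ pairing. The space $H^p_{L,\rm Riesz}$ is the completion of
$\{f\in L^2:\nabla L^{-1/2}f\in H^p\}$ for the quasi-norm
$\|\nabla L^{-1/2}f\|_{H^p}$. Here $H^p$ is the classical Hardy space, so
that $H^p=L^p$ when $p>1$. Off-diagonal estimates are defined in
\eqref{eq:od} below.

\begin{theorem}[{\cite[Theorem 5.2]{HMM}}]\label{main}
Suppose that $1<r\leq2$ and that $L^r-L^2$ off-diagonal estimates hold
for $\{e^{-tL}\}_{t>0}$. If
\[
\frac{rn}{n+r}<p<2+\eps(L),
\]
then $H^p_L=H^p_{L,\rm Riesz}$, and
\begin{equation}\label{eq:main}
\|f\|_{H^p_L}\approx\|\nabla L^{-1/2}f\|_{H^p}.
\end{equation}
\end{theorem}

\begin{remark}
Every $r\in(p_-(L),2]$ is admissible \cite[Proposition 3.2]{A2}. The
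conclusion therefore holds for $p_-(L)n/(n+p_-(L))<p<2+\eps(L)$.
\end{remark}

\subsection{Earlier proofs}
The proof in \cite{HMM} has four parts, according to the direction of the
inequality and the position of $p$ relative to $1$. For $p\leq1$, the
Riesz transform is estimated through the molecular decomposition of
$H^p_L$, which rests on the atomic decomposition of tent spaces
\cite{CMS}. For $p>1$ one uses complex interpolation of the scale
$H^p_L$. The reverse inequality is proved for a different square
function, so one first has to show that $H^p_L$ does not depend on this
choice. The case $p\leq1$ then uses the atomic decomposition of
Hardy--Sobolev spaces. The case $p>1$ uses the Calder\'on--Zygmund
decomposition of Sobolev functions \cite{A1}, the $L^r$ boundedness of
$S$, and interpolation of Sobolev spaces.

Later work has widened the setting. Auscher and Egert
\cite[Chapter 9]{AE} identify the adapted Hardy--Sobolev spaces for a
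larger class of operators and systems, again within the general theory of
adapted Hardy spaces. Frey, McIntosh and Portal \cite{FMP} treat
Hodge--Dirac operators for $p>1$, by a frequency splitting and singular
integrals on tent spaces. Weighted spaces are considered in \cite{PA}. We
do not address these extensions.

\subsection{The present proof and its sources}
Let $N$ be a non-tangential maximal function which defines $H^p$. We
compare the distribution functions of $Sf$ and $N(\nabla L^{-1/2}f)$
directly. In Section \ref{s3} we stop a dyadic version of $Sf$ at a
single height. In Section \ref{s4} we replace $u=L^{-1/2}f$ by its
mollification at the variable scale $\dist(\cdot,E)$, where $E$ is a set
on which $\nabla u$ is under control. The error satisfies a pointwise
bound, and this bound accounts for the exponent $rn/(n+r)$.

For $p\leq2$ the inputs are the $L^2$ theory of $L$, the
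Hardy--Littlewood maximal theorem and the maximal function definition of
$H^p$. They are stated in Section \ref{s2}, and \cite{HMM} uses all of
them as well. None of the decomposition, interpolation or $L^p$
boundedness theorems of the previous subsection is needed. For $p>2$,
where the range in the theorem is defined by \eqref{eq:Lp}, we also use
facts from \cite{A2} about the exponents in \eqref{eq:Lp}, as does
\cite{HMM}; see Section \ref{s5}.

The devices that we combine are classical. Inequalities of the form
\eqref{eq:dist}, proved on saw-tooth regions, were used by Fefferman and
Stein \cite{FS} for harmonic functions. Stopping a square function comes
from martingale theory \cite{BG}, and in our setting it amounts to one
level of the decomposition in \cite{CMS}. The splitting of $u$ is a form
of Lipschitz truncation \cite{AF}. The idea of truncating in order to
estimate $\sqrt L$ is Auscher's \cite{A1}, and a Hardy--Sobolev version
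of his decomposition appears in \cite{BD}. Pointwise control of $u$ by a
maximal function of $\nabla u$ is found in \cite{Mi,KS}. We also use
Hedberg's optimization argument \cite{He} and a Marcinkiewicz integral
\cite[Chapter I]{St1}.

\section{The operator $L$ in $L^2$, and maximal functions.}\label{s2}

Implicit constants may depend on $n$, $\lambda$, $\Lambda$, the exponents
and the constants in the estimates that we assume or quote. They never
depend on $f$, on a cube, or on the height $\alpha$. For
$\Omega\subset\RR^{n+1}_+$ we put
\[
\tn{F}_\Omega:=\Big(\iint_\Omega|F(y,t)|^2\,\frac{dy\,dt}{t}\Big)^{1/2},
\]
and we omit the subscript when $\Omega=\RR^{n+1}_+$.

\subsection{Square roots and quadratic estimates}
Let $\dot W^{1,2}$ be the space of $u\in L^2_{\rm loc}$ with
$\nabla u\in L^2$, modulo constants. By \cite{AHLMT}, the domain of
$\sqrt L$ is $W^{1,2}$, and $\sqrt L$ extends to an isomorphism of
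$\dot W^{1,2}$ onto $L^2$:
\begin{equation}\label{eq:kato}
\|\sqrt L\,u\|_2\approx\|\nabla u\|_2.
\end{equation}
We write $L^{-1/2}$ for its inverse. The holomorphic functional calculus
\cite{Mc} gives, for $f\in L^2$ and $a>0$,
\begin{equation}\label{eq:quad}
\tn{(t^2L)^ae^{-t^2L}f}\approx\|f\|_2,
\qquad
\int_0^\infty(t^2L)^{3/2}e^{-2t^2L}f\,\frac{dt}{t}=c_0f.
\end{equation}
Here $c_0>0$ is a numerical constant and the improper integral converges
in $L^2$. In particular $\|Sf\|_2\approx\|f\|_2$, by Fubini's theorem.
The same statements hold for $L^*$.

\subsection{Off-diagonal estimates}
Let $1<r\leq2$. By $L^r-L^2$ off-diagonal estimates for a family
$\{T_t\}_{t>0}$ we mean the bound
\begin{equation}\label{eq:od}
\|T_th\|_{L^2(K')}\leq C\,t^{\frac12(\frac n2-\frac nr)}
e^{-c\dist(K,K')^2/t}\,\|h\|_r
\end{equation}
for all $t>0$, all closed $K,K'\subset\RR^n$ and all $h\in L^r\cap L^2$
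supported in $K$. For $r=2$ these are the Gaffney estimates. They hold,
for every $L$, for $e^{-tL}$, $\sqrt t\,\nabla e^{-tL}$ and $tLe^{-tL}$
\cite[\S2.3]{A2}.

If $T_t$ satisfies \eqref{eq:od} and $T'_t$ satisfies the Gaffney
estimates, then $T'_tT_t$ satisfies \eqref{eq:od}. To see this, split
$T_th$ into its part within distance $\frac12\dist(K,K')$ of $K$ and the
rest. Hence, if $e^{-tL}$ satisfies \eqref{eq:od}, so does
$(tL)^2e^{-tL}=(tLe^{-tL/3})^2e^{-tL/3}$.

\subsection{Maximal functions}
Let $\HL$ be the centered Hardy--Littlewood maximal operator. Fix
$\varphi\in C_0^\infty(B(0,1))$ with $\int\varphi=1$. Put
$\varphi^0:=\varphi$ and $\varphi^i(z):=z_i\varphi(z)$ for
$1\leq i\leq n$, and let $\varphi^i_t:=t^{-n}\varphi^i(\cdot/t)$. For a
vector field $w\in L^2$ define
\[
Nw(x):=\sup_{(y,t)\in\Gamma(x)}\ \sum_{i=0}^n|\varphi^i_t*w(y)|.
\]
Then $Nw\lesssim\HL w$, so $N$ is bounded in $L^2$. Moreover, $Nw$
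dominates the radial maximal function built on $\varphi$, and is
dominated by the grand maximal function. The maximal function
characterization of $H^p$ (\cite{FS}, \cite[Chapter III, Theorem 1]{St2})
thus gives
\begin{equation}\label{eq:FS}
\|Nw\|_p\approx\|w\|_{H^p},\qquad 0<p<\infty,
\end{equation}
where each side is finite exactly when the other is.

Both halves of the proof end with the following observation.

\begin{lemma}\label{l:int}
Let $0<q<p<2$, and let $X,Y\geq0$ be measurable. If
\begin{equation}\label{eq:dist}
|\{X>\alpha\}|\lesssim\frac1{\alpha^2}\int_{\RR^n}\min\{Y,\alpha\}^2
+\frac1{\alpha^q}\int_{\{Y>\alpha\}}Y^q
\qquad\text{for all }\alpha>0,
\end{equation}
then $\|X\|_p\lesssim\|Y\|_p$.
\end{lemma}

\begin{proof}
The right side is at most $2\int\min\{(Y/\alpha)^2,(Y/\alpha)^q\}$.
Multiply by $p\alpha^{p-1}$ and integrate in $\alpha$, using
\[
\int_0^\infty\alpha^{p-1}\min\{(Y/\alpha)^2,(Y/\alpha)^q\}\,d\alpha
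=\Big(\frac1{p-q}+\frac1{2-p}\Big)Y^p.\qedhere
\]
\end{proof}

Note that $|\{Y>\alpha\}|$ is bounded by either term on the right side of
\eqref{eq:dist}.

\section{The square function controls the Riesz transform.}\label{s3}

This direction does not use the hypothesis involving $r$.

\begin{proposition}\label{p:riesz}
If $\frac n{n+1}<p<2$, then
$\|N(\nabla L^{-1/2}f)\|_p\lesssim\|Sf\|_p$ for all $f\in L^2$.
\end{proposition}

\begin{proof}
Fix $q$ with $\frac n{n+1}<q<\min\{p,1\}$, and put $\delta:=q(n+1)-n>0$.

\smallskip
\noindent{\bf Step I.} We first discretize. For $\tn{F}<\infty$ let
\[
\Pi F:=\nabla L^{-1/2}\int_0^\infty t\sqrt L\,e^{-t^2L}F(\cdot,t)\,
\frac{dt}{t}.
\]
By duality and the quadratic estimate \eqref{eq:quad} for $L^*$, the
integral converges weakly in $L^2$ and has norm $\lesssim\tn{F}$. With
\eqref{eq:kato} this gives
\begin{equation}\label{eq:Pi}
\|\Pi F\|_2\lesssim\tn{F}.
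\end{equation}
From now on $F(y,t):=t^2Le^{-t^2L}f(y)$, so that
$\Pi F=c_0\nabla L^{-1/2}f$ by \eqref{eq:quad}.

For a dyadic cube $Q$ of side length $l(Q)$ set
\[
W_Q:=Q\times\big(\sqrt n\,l(Q),\,2\sqrt n\,l(Q)\big],\qquad
F_Q:=F\chi_{W_Q},\qquad a_Q:=|Q|^{-1/2}\tn{F_Q}.
\]
The boxes $W_Q$ partition $\RR^{n+1}_+$, and $W_Q\subset\Gamma(x)$ for
$x\in Q$. Therefore
\begin{equation}\label{eq:Y}
Y:=\Big(\sum_Qa_Q^2\chi_Q\Big)^{1/2}\lesssim Sf.
\end{equation}
By Lemma \ref{l:int}, it suffices to prove \eqref{eq:dist} for this $Y$
and $X:=N(\Pi F)$.

\smallskip
\noindent{\bf Step II.} We claim that a single box satisfies
\begin{equation}\label{eq:box}
\int_{\RR^n\setminus2^jQ}N(\Pi F_Q)^q\lesssim2^{-j\delta}a_Q^q|Q|,
\qquad j\geq2.
\end{equation}
Write $l=l(Q)$. We have $\Pi F_Q=\nabla u_Q$, where
$u_Q:=\int_0^\infty e^{-t^2L}F_Q(\cdot,t)\,dt$, and only $t\approx l$
contributes to this integral. By the Gaffney estimates and the
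Cauchy--Schwarz inequality, every closed set $K$ satisfies
\begin{equation}\label{eq:uQ}
l^{-1}\|u_Q\|_{L^2(K)}+\|\nabla u_Q\|_{L^2(K)}
\lesssim e^{-c\dist(K,Q)^2/l^2}a_Q|Q|^{1/2}.
\end{equation}
Summing over dyadic annuli, we find $\|u_Q\|_1\lesssim l^{n+1}a_Q$.

Let $k\geq2$, $x\in2^{k+1}Q\setminus2^kQ$ and $(y,t)\in\Gamma(x)$. If
$t\leq2^{k-3}l$, then $\varphi^i_t(y-\cdot)$ is supported in $B(x,2t)$,
which misses $2^{k-1}Q$. If $t>2^{k-3}l$, we move the gradient onto
$\varphi^i_t$ and obtain
$|\varphi^i_t*\nabla u_Q(y)|\lesssim t^{-n-1}\|u_Q\|_1$. Thus
\[
N(\nabla u_Q)(x)\lesssim
\HL\big(\chi_{\RR^n\setminus2^{k-1}Q}\nabla u_Q\big)(x)+2^{-k(n+1)}a_Q.
\]
By \eqref{eq:uQ}, the first term has $L^2$ norm
$\lesssim e^{-c4^k}a_Q|Q|^{1/2}$. H\"older's inequality now gives
\[
\int_{2^{k+1}Q\setminus2^kQ}N(\nabla u_Q)^q
\lesssim2^{kn}|Q|\big(2^{-k(n+1)}a_Q\big)^q=2^{-k\delta}a_Q^q|Q|,
\]
and \eqref{eq:box} follows on summing over $k\geq j$.

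\smallskip
\noindent{\bf Step III.} Fix $\alpha>0$. The set $O:=\{Y>\alpha\}$ has
finite measure, by \eqref{eq:Y}. Split
\[
F=F'+F'',\qquad F':=\sum_{Q\not\subset O}F_Q,\qquad
F'':=\sum_{Q\subset O}F_Q.
\]
A cube $Q\not\subset O$ contains a point at which $Y\leq\alpha$, so
$\sum_{Q'\supseteq Q}a_{Q'}^2\leq\alpha^2$. The dyadic cubes containing a
given point are nested, and it follows that
$\sum_{Q\not\subset O}a_Q^2\chi_Q\leq\min\{Y,\alpha\}^2$ everywhere.
Hence, by \eqref{eq:Pi},
\begin{equation}\label{eq:good}
\|N(\Pi F')\|_2^2\lesssim\tn{F'}^2=\sum_{Q\not\subset O}a_Q^2|Q|
\leq\int_{\RR^n}\min\{Y,\alpha\}^2.
\end{equation}

Let $P$ range over the maximal dyadic cubes contained in $O$. They are
disjoint, so $O^*:=\bigcup_P5P$ has measure at most $5^n|O|$. By
\eqref{eq:Pi}, the series $\sum_{Q\subset O}\Pi F_Q$ converges to
$\Pi F''$ in $L^2$, whence
$N(\Pi F'')\leq\sum_P\sum_{Q\subset P}N(\Pi F_Q)$. If $Q\subset P$ and
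$l(Q)=2^{-m}l(P)$, then $2^{m+2}Q\subset5P$. Using $q<1$, then
\eqref{eq:box}, and then the fact that $a_Q\leq Y$ on $Q$, we get
\begin{equation}\label{eq:bad}
\int_{\RR^n\setminus O^*}N(\Pi F'')^q
\lesssim\sum_P\sum_{m=0}^\infty2^{-m\delta}
\!\!\sum_{\substack{Q\subset P\\ l(Q)=2^{-m}l(P)}}\!\!a_Q^q|Q|
\lesssim\sum_P\int_PY^q\leq\int_OY^q.
\end{equation}
Chebyshev's inequality, \eqref{eq:good} and \eqref{eq:bad} show that
\[
|\{N(\Pi F)>\alpha\}|\lesssim|O|
+\frac1{\alpha^2}\int_{\RR^n}\min\{Y,\alpha\}^2+\frac1{\alpha^q}\int_OY^q,
\]
which gives \eqref{eq:dist}.
\end{proof}

\section{The Riesz transform controls the square function.}\label{s4}

Throughout this section $r$ is as in Theorem \ref{main}, and
$q:=rn/(n+r)$. Thus
\begin{equation}\label{eq:q}
\frac qr+\frac qn=1,\qquad q<2,\qquad q<n.
\end{equation}

\begin{proposition}\label{p:reverse}
If $q<p<2$, then $\|Sf\|_p\lesssim\|N(\nabla L^{-1/2}f)\|_p$ for all
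$f\in L^2$.
\end{proposition}

Fix $f\in L^2$, a representative $u\in L^2_{\rm loc}$ of $L^{-1/2}f$, and
$\alpha>0$. Put
\[
g:=N(\nabla u),\qquad G:=\big(\HL(g^q)\big)^{1/q},\qquad
O:=\{G>\alpha\},\qquad E:=\RR^n\setminus O.
\]
Then $g,G\in L^2$ and $g\leq G$ almost everywhere. The set $O$ is open
and has finite measure, so $d:=\dist(\cdot,E)$ is bounded. Each ball
$B(y,t)$ lies in a ball of radius $d(y)+t$ centered at a point of $E$.
Hence
\begin{equation}\label{eq:avg}
\fint_{B(y,t)}g^q\leq\Big(1+\frac{d(y)}t\Big)^n\alpha^q,
\qquad(y,t)\in\RR^{n+1}_+.
\end{equation}
We begin with the truncation of $u$, in which $L$ plays no part.

\begin{lemma}\label{l:trunc}
One can write $u=v+b$, where $b\in W^{1,2}$ vanishes on $E$, and
\begin{align}
\|\nabla v\|_2&\lesssim\|\min\{g,\alpha\}\|_2,\label{eq:v}\\
|b|^r&\lesssim d^{\,r}\alpha^{r-q}g^q
\quad\text{almost everywhere}.\label{eq:b}
\end{align}
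\end{lemma}

\begin{proof}
Let $U(y,t):=\varphi_t*u(y)$ for $t>0$, and $U(y,0):=u(y)$. Then $U$ is
smooth for $t>0$, and $U(y,\cdot)$ is continuous at $0$ for almost every
$y$. We define
\[
v(y):=U(y,d(y)),\qquad b:=u-v.
\]
Since $\nabla_yU=\varphi_t*\nabla u$ and
$\partial_tU=-\sum_{i=1}^n\varphi^i_t*\partial_iu$, the quantity
$|\nabla_yU|+|\partial_tU|$ at $(y,t)$ is at most $\inf_{B(y,t)}g$. By
\eqref{eq:avg},
\begin{equation}\label{eq:U}
|\nabla_yU(y,t)|+|\partial_tU(y,t)|
\leq\min\Big\{g(y),\ \alpha\Big(1+\frac{d(y)}t\Big)^{n/q}\Big\}.
\end{equation}

For $\eta>0$ the function $v_\eta(y):=U(y,d(y)+\eta)$ is locally
Lipschitz. As $|\nabla d|\leq1$, \eqref{eq:U} gives
$|\nabla v_\eta|\leq\min\{g,2^{n/q}\alpha\}$ and $|v_\eta-v|\leq\eta g$
almost everywhere. Letting $\eta\to0$ and taking a weak limit of the
gradients in $L^2$, we obtain \eqref{eq:v}.

Next, $|b(y)|\leq\int_0^{d(y)}|\partial_tU(y,t)|\,dt$ for almost every
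$y$. In particular $|b|\leq dg\in L^2$, and so $b\in W^{1,2}$. This also
proves \eqref{eq:b} where $dg=0$. Elsewhere, let $\tau>0$, and use the
first bound in \eqref{eq:U} for $t<\tau$ and the second for
$\tau\leq t\leq d(y)$. Since $n/q>1$,
\[
|b|\lesssim\tau g+\alpha\,d^{\,n/q}\,\tau^{1-n/q}.
\]
The choice $\tau=d\,(\alpha/g)^{q/n}$ yields
$|b|\lesssim d\,\alpha^{q/n}g^{1-q/n}$. By \eqref{eq:q}, this is
\eqref{eq:b}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:reverse}]
We have $f=\sqrt L\,v+\sqrt L\,b$. By \eqref{eq:kato}, \eqref{eq:quad}
and \eqref{eq:v},
\begin{equation}\label{eq:Sv}
\|S(\sqrt L\,v)\|_2^2\lesssim\int_{\RR^n}\min\{g,\alpha\}^2.
\end{equation}
In Steps I and II we show that
\begin{equation}\label{eq:Sb}
\int_ES(\sqrt L\,b)^2\lesssim\alpha^{2-q}\int_Og^q.
\end{equation}
We work on the saw-tooth regions
$\Omega_k:=\{(y,t)\in\RR^{n+1}_+:d(y)<kt\}$, $k=1,2,3$. Increasing $t$
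does not lead out of $\Omega_k$, and $dt/t$ is dilation invariant. So for
every measurable $H$,
\begin{equation}\label{eq:dil}
\tn{H(y,at)}_{\Omega_k}\leq\tn{H}_{\Omega_k},\qquad a\geq1.
\end{equation}

\smallskip
\noindent{\bf Step I.} We bound the left side of \eqref{eq:Sb} in terms
of the averages
\[
\beta(x,t):=\frac1t\Big(\fint_{B(x,t)}|b|^r\Big)^{1/r}.
\]
Let $\Theta_t:=t^3L^2e^{-t^2L}$. Apply the formula
$L^{-1/2}=\frac2{\sqrt\pi}\int_0^\infty e^{-s^2L}\,ds$, valid on the
range of $L$, to $t^2L^2e^{-t^2L}b$, and replace $s$ by $ts$. This gives
\[
t^2Le^{-t^2L}\sqrt L\,b
=\frac2{\sqrt\pi}\int_0^\infty\Theta_{t\sqrt{1+s^2}}\,b\
\frac{ds}{(1+s^2)^{3/2}}.
\]
Cones with vertex in $E$ lie in $\Omega_1$. By Fubini's theorem,
Minkowski's inequality and \eqref{eq:dil},
\begin{equation}\label{eq:sub}
\int_ES(\sqrt L\,b)^2\lesssim\tn{t^2Le^{-t^2L}\sqrt L\,b}_{\Omega_1}^2
\lesssim\tn{\Theta_tb}_{\Omega_1}^2.
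\end{equation}
If $(y,t)\in\Omega_1$ and $|x-y|<t$, then $(x,t)\in\Omega_2$. Fubini's
theorem therefore also gives
\begin{equation}\label{eq:fub}
\tn{\Theta_tb}_{\Omega_1}^2\leq
\iint_{\Omega_2}\Big(\fint_{B(x,t)}|\Theta_tb|^2\Big)\frac{dx\,dt}t.
\end{equation}
Split $b$ over $B(x,2t)$ and the annuli
$B(x,2^jt)\setminus B(x,2^{j-1}t)$, $j\geq2$. The $L^r-L^2$ off-diagonal
estimates for $t\Theta_t=(t^2L)^2e^{-t^2L}$ show that
\[
\Big(\fint_{B(x,t)}|\Theta_tb|^2\Big)^{1/2}
\lesssim\sum_{j=1}^\infty e^{-c4^j}\,2^{j(1+n/r)}\,\beta(x,2^jt).
\]
Insert this in \eqref{eq:fub}, and use Minkowski's inequality and
\eqref{eq:dil} once more. Together with \eqref{eq:sub}, we obtain
\begin{equation}\label{eq:beta}
\int_ES(\sqrt L\,b)^2\lesssim\tn{\beta}_{\Omega_2}^2.
\end{equation}

\smallskip
\noindent{\bf Step II.} Let $(x,t)\in\Omega_2$. Then $d<3t$ on $B(x,t)$,
so \eqref{eq:b} and \eqref{eq:avg} give
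\[
\beta(x,t)^r\lesssim\alpha^{r-q}\fint_{B(x,t)}g^q\lesssim\alpha^r.
\]
Since $r\leq2$, it follows that $\beta^2\lesssim\alpha^{2-r}\beta^r$ on
$\Omega_2$. Recall that $b=0$ on $E$. By Fubini's theorem and
\eqref{eq:b},
\begin{align*}
\tn{\beta}_{\Omega_2}^2
&\lesssim\alpha^{2-r}\iint_{\Omega_2}\beta^r\,\frac{dx\,dt}t
\leq\alpha^{2-r}\iint_{\Omega_3}|b(y)|^r\,\frac{dy\,dt}{t^{r+1}}\\
&\approx\alpha^{2-r}\int_O\frac{|b|^r}{d^{\,r}}
\lesssim\alpha^{2-q}\int_Og^q.
\end{align*}
With \eqref{eq:beta}, this proves \eqref{eq:Sb}.

\smallskip
\noindent{\bf Step III.} By Chebyshev's inequality on $E$, \eqref{eq:Sv}
and \eqref{eq:Sb},
\begin{equation}\label{eq:final}
|\{Sf>\alpha\}|\lesssim|O|
+\frac1{\alpha^2}\int_{\RR^n}\min\{g,\alpha\}^2+\frac1{\alpha^q}\int_Og^q.
\end{equation}
As $g\leq G$ and $O=\{G>\alpha\}$, we have \eqref{eq:dist} with $X=Sf$
and $Y=G$. Lemma \ref{l:int} and the boundedness of $\HL$ in $L^{p/q}$
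give $\|Sf\|_p\lesssim\|G\|_p\lesssim\|g\|_p$.
\end{proof}

\begin{remark}
Since $\HL$ is of weak type $(1,1)$, each term on the right side of
\eqref{eq:final} is $\lesssim\alpha^{-q}\|g\|_q^q$. Thus the proof also
gives the endpoint estimate
\[
\|Sf\|_{L^{q,\infty}}\lesssim\|\nabla L^{-1/2}f\|_{H^q},
\qquad q=\frac{rn}{n+r},
\]
including when $q<1$. The weak type estimate in \cite[Section 5]{HMM} is
at the exponent $\max\{1,q\}$.
\end{remark}

\section{Identification of $H^p_L$ with $H^p_{L,\rm Riesz}$.}\label{s5}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf Step I.} Let $rn/(n+r)<p\leq2$. Then
\begin{equation}\label{eq:apriori}
\|Sf\|_p\approx\|\nabla L^{-1/2}f\|_{H^p}\qquad\text{for all }f\in L^2,
\end{equation}
with the value $+\infty$ allowed. For $p=2$ this follows from
\eqref{eq:kato} and \eqref{eq:quad}. For $p<2$ it follows from
Propositions \ref{p:riesz} and \ref{p:reverse} and from \eqref{eq:FS},
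because $rn/(n+r)>n/(n+1)$. So $H^p_L$ and $H^p_{L,\rm Riesz}$ are
completions of the same subspace of $L^2$ for equivalent quasi-norms.
They therefore coincide, and \eqref{eq:main} extends to them by
continuity.

\smallskip
\noindent{\bf Step II.} Let $2<p<2+\eps(L)$. By
\cite[Theorem 4.1 and \S3.4]{A2} one has $2+\eps(L)\leq(p_-(L^*))'$, so
that $p_-(L^*)<p'<2$. Hence, by \eqref{eq:Lp}, $\nabla L^{-1/2}$ is
bounded in $L^p$ and $\nabla(L^*)^{-1/2}$ is bounded in $L^{p'}$. Also,
$e^{-tL^*}$ satisfies $L^{p'}-L^2$ off-diagonal estimates, by the remark
after Theorem \ref{main}.

For $u$ in the domain of $L$ and $w\in W^{1,2}$ we have
$\langle\sqrt L\,u,\sqrt{L^*}\,w\rangle=\langle A\nabla u,\nabla w\rangle$.
By \eqref{eq:kato} and density,
\[
\langle f,h\rangle
=\big\langle A\nabla L^{-1/2}f,\ \nabla(L^*)^{-1/2}h\big\rangle,
\qquad f,h\in L^2.
\]
By H\"older's inequality, the upper bound for each of the two Riesz
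transforms now implies a lower bound for the other. Thus, for all
$f,h\in L^2$,
\[
\|\nabla L^{-1/2}f\|_p\approx\|f\|_p,\qquad
\|\nabla(L^*)^{-1/2}h\|_{p'}\approx\|h\|_{p'}.
\]
The first equivalence says that $H^p_{L,\rm Riesz}=L^p$. The second,
combined with Step I for $L^*$ (with both exponents equal to $p'$), says
that $H^{p'}_{L^*}=L^{p'}$. Therefore $H^p_L=(L^{p'})^*=L^p$, and
\eqref{eq:main} follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF} E. Acerbi and N. Fusco, \emph{Semicontinuity problems in the
calculus of variations}, Arch. Rational Mech. Anal. \textbf{86} (1984),
125--145.

\bibitem{A1} P. Auscher, \emph{On $L^p$ estimates for square roots of
second order elliptic operators on $\RR^n$}, Publ. Mat. \textbf{48}
(2004), 159--186.

\bibitem{A2} P. Auscher, \emph{On necessary and sufficient conditions for
$L^p$-estimates of Riesz transforms associated to elliptic operators on
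$\RR^n$ and related estimates}, Mem. Amer. Math. Soc. \textbf{186}
(2007), no. 871.

\bibitem{AE} P. Auscher and M. Egert, \emph{Boundary value problems and
Hardy spaces for elliptic systems with block structure}, Birkh\"auser,
2023; arXiv:2012.02448.

\bibitem{AHLMT} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and
Ph. Tchamitchian, \emph{The solution of the Kato square root problem for
second order elliptic operators on $\RR^n$}, Ann. of Math. (2)
\textbf{156} (2002), 633--654.

\bibitem{BD} N. Badr and G. Dafni, \emph{An atomic decomposition of the
Haj{\l}asz Sobolev space $M^1_1$ on manifolds}, J. Funct. Anal.
\textbf{259} (2010), 1380--1420.

\bibitem{BG} D. L. Burkholder and R. F. Gundy, \emph{Extrapolation and
interpolation of quasi-linear operators on martingales}, Acta Math.
\textbf{124} (1970), 249--304.

\bibitem{CMS} R. R. Coifman, Y. Meyer and E. M. Stein, \emph{Some new
function spaces and their applications to harmonic analysis}, J. Funct.
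Anal. \textbf{62} (1985), 304--335.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several
variables}, Acta Math. \textbf{129} (1972), 137--193.

\bibitem{FMP} D. Frey, A. McIntosh and P. Portal, \emph{Conical square
function estimates and functional calculi for perturbed Hodge--Dirac
operators in $L^p$}, J. Anal. Math. \textbf{134} (2018), 399--453.

\bibitem{He} L. I. Hedberg, \emph{On certain convolution inequalities},
Proc. Amer. Math. Soc. \textbf{36} (1972), 505--510.

\bibitem{HM} S. Hofmann and S. Mayboroda, \emph{Hardy and BMO spaces
associated to divergence form elliptic operators}, Math. Ann.
\textbf{344} (2009), 37--116.

\bibitem{HMM} S. Hofmann, S. Mayboroda and A. McIntosh, \emph{Second
order elliptic operators with complex bounded measurable coefficients in
$L^p$, Sobolev and Hardy spaces}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{44} (2011), 723--800; arXiv:1002.0792.

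\bibitem{KS} P. Koskela and E. Saksman, \emph{Pointwise characterizations
of Hardy--Sobolev functions}, Math. Res. Lett. \textbf{15} (2008),
727--744.

\bibitem{Mc} A. McIntosh, \emph{Operators which have an $H_\infty$
functional calculus}, Proc. Centre Math. Anal. Austral. Nat. Univ.
\textbf{14} (1986), 210--231.

\bibitem{Mi} A. Miyachi, \emph{Hardy--Sobolev spaces and maximal
functions}, J. Math. Soc. Japan \textbf{42} (1990), 73--90.

\bibitem{PA} C. Prisuelos-Arribas, \emph{Weighted Hardy spaces associated
with elliptic operators. Part III: Characterizations of $H^p_L(w)$ and
the weighted Hardy space associated with the Riesz transform},
arXiv:1702.04648.

\bibitem{St1} E. M. Stein, \emph{Singular integrals and differentiability
properties of functions}, Princeton Univ. Press, 1970.

\bibitem{St2} E. M. Stein, \emph{Harmonic analysis: real-variable
methods, orthogonality, and oscillatory integrals}, Princeton Univ.
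Press, 1993.

\end{thebibliography}

\end{document}
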